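\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\newcommand{\md}{\mathrm{d}}
\newcommand{\pFq}[5]{{}_{#1}F_{#2}\left[\genfrac{}{}{0pt}{}{#3}{#4}\middle|{#5}\right]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\cE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sporadic sequences, Eisenstein series\\ and critical $L$-values}
\author{Claude}
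\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Osburn and Straub related interpolations of Zagier's six sporadic sequences
  to critical $L$-values of modular forms of weight 3 by evaluating both sides
  as products of gamma values. We give a simpler proof, common to all six
  cases, in which neither side is evaluated: both are the same combination of
  values of the Eisenstein series of weight 2. The argument uses only textbook
  results.
\end{abstract}

\section{Introduction}

The series
\begin{equation*}
  C_{\bD}(x) = \sum_{k=0}^{\infty} \binom{x}{k}^2 \binom{x+k}{k},
  \qquad \Re x > -1,
\end{equation*}
interpolates the Ap\'ery numbers for $\zeta(2)$. Write $q = e^{2\pi i\tau}$ and
$\eta_d = \eta(d\tau)$, with $\eta$ the Dedekind eta function. For a cusp form
$f = \sum a_n q^n$, let $L(f,s)$ be the entire function which continues
$\sum a_n n^{-s}$. Motivated by an identity of Zagier \cite{zagier-de} in
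weight 4, Osburn and Straub \cite{os} showed that
\begin{equation}
  C_{\bD}(-\tfrac12) = \frac{16}{\pi^2} L(\eta_4^6, 2), \label{eq:intro}
\end{equation}
and that each of Zagier's sporadic sequences $\bA$--$\bF$ \cite{zagier4}
satisfies a relation of this kind. Their result is Theorem~\ref{thm:L} below.

The proof in \cite{os} computes the two sides separately. For instance, both
sides of \eqref{eq:intro} equal $\Gamma^4(\frac14)/(4\pi^3)$. For the
sequences, this takes Clausen's identity, three modular parametrizations, and
closed forms of Chowla--Selberg type for four imaginary quadratic fields. The
$L$-values in cases $\bA$--$\bE$ are quoted from Rogers, Wan and Zucker
\cite{rwz}, who derive them from singular values and moments of elliptic
integrals (see also \cite{zudilin}). For case $\bF$, an argument of Zudilin is
sketched, whose last step appeals to work of Damerell \cite{damerell}.

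Our aim is to show that the closed forms can be dispensed with. Let
\begin{equation*}
  E_2^*(\tau) = 1 - 24\sum_{n\geq1} \frac{nq^n}{1-q^n} - \frac{3}{\pi\Im\tau}.
\end{equation*}
The $L$-series in question are lattice sums, which Hecke's limit formula turns
into values of $E_2^*$. The interpolated sequences lead to two power series,
both parametrized by combinations of the functions $E_2^*(d\tau)$. The
transformation laws of $E_2^*$ then match the two sides. In \eqref{eq:intro},
each side is $\frac83 E_2^*(2i)$, and there is no need to know what this number
is. We use neither Clausen's identity, nor the Chowla--Selberg formula, nor the
results of \cite{damerell} and \cite{rwz}, and we prove the parametrizations
and singular moduli that we need.

The ingredients have a long history. Writing $L$-values of CM forms as values
of Eisenstein series underlies \cite{damerell}, is used in \cite{rwz}, and is
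explained by Li, Long and Tu \cite{llt}. The closest work is that of Arora,
Mondal, Nakagawa and Tu \cite{amnt}, who combine this idea with Clausen's
identity and Ramanujan's alternative bases to relate many ${}_3F_2$-values to
$L$-values in weight 3. Their main theorem includes the evaluations behind
cases $\bA$ and $\bD$. It does not include the value on the branch cut required
for $\bC$, or the non-hypergeometric series required for $\bF$. What we add is
one self-contained argument for all six cases. In particular, a second
Eisenstein series at each level produces the correct newform and the exact
constant in cases $\bE$ and $\bF$.

Theorem~\ref{thm:L} is stated and proved in Section~\ref{sec:sporadic}. In
Section~\ref{sec:cellular}, we check that its companion for cellular integrals
does not need gamma values either. Section~\ref{sec:outlook} raises two
questions.

\section{The six sporadic sequences}\label{sec:sporadic}

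\subsection{The $L$-value relations}

The sporadic sequences $C_*(n)$ are integer solutions of
\begin{equation}
  (n+1)^2 u_{n+1} = (an^2+an+b)u_n - cn^2u_{n-1}, \qquad u_{-1}=0,\quad u_0=1.
  \label{eq:rec}
\end{equation}
We only use that $(a,b,c) = (7,2,-8)$ gives the Franel numbers
$C_{\bA}(n) = \sum_k \binom{n}{k}^3$, and that the non-sporadic triple
$(16,4,0)$ gives $\binom{2n}{n}^2$.

Table~\ref{tbl:data} lists the interpolations chosen in \cite{os} and the
associated newforms $f_*$ of weight 3 and level $N_*$. In case $\bC$, the
principal branch of the hypergeometric function has two complex conjugate
boundary values at $4$, and their common real part is meant. As in \cite{os},
$f_{\bF}$ is the newform with the indicated expansion that comes from a Hecke
character of $\mathbb{Q}(\sqrt{-6})$.

\begin{table}[ht]
\begin{equation*}
\def\arraystretch{1.7}
\begin{array}{|l|l|l|l|l|}
\hline
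* & C_*(x) & f_* & N_* & \alpha_* \\ \hline
\bA & \sum_{k\geq0}\binom{x}{k}^3
    & \eta_4^5\eta_8^5/(\eta_2^2\eta_{16}^2) & 32 & 8 \\ \hline
\bB & \sum_{k\geq0}(-1)^k3^{x-3k}\binom{x}{3k}\frac{(3k)!}{k!^3}
    & \eta_4^6 & 16 & 8 \\ \hline
\bC & \Re \pFq{3}{2}{-x,-x,1/2}{1,1}{4}
    & \eta_2^3\eta_6^3 & 12 & 12 \\ \hline
\bD & \sum_{k\geq0}\binom{x}{k}^2\binom{x+k}{k}
    & \eta_4^6 & 16 & 16 \\ \hline
\bE & \sum_{k\geq0}\binom{x}{k}\binom{2k}{k}\binom{2(x-k)}{x-k}
    & \eta_1^2\eta_2\eta_4\eta_8^2 & 8 & 6 \\ \hline
\bF & \sum_{k\geq0}(-1)^k8^{x-k}\binom{x}{k}C_{\bA}(k)
    & q-2q^2+3q^3+\cdots & 24 & 6 \\ \hline
\end{array}
\end{equation*}
\caption{\label{tbl:data}The interpolations and their newforms}
\end{table}

\begin{theorem}[{\cite[Theorem~2.2]{os}}]\label{thm:L}
  If $*$ is one of $\bA$, $\bB$, $\bC$, $\bD$, $\bF$, then
  \begin{equation*}
    C_*(-\tfrac12) = \frac{\alpha_*}{\pi^2} L(f_*,2).
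  \end{equation*}
  In the remaining case,
  \begin{equation*}
    \res_{x=-1/2} C_{\bE}(x) = \frac{6}{\pi^2} L(f_{\bE},1).
  \end{equation*}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:L}}\label{sec:proof}

We recall three standard facts about $E_2^*$ (see
\cite[Section~2.3]{zagier123} for the first two). It transforms with weight 2
under $\mathrm{SL}_2(\mathbb{Z})$. It is given by Hecke's limit formula
\begin{equation}
  \lim_{\varepsilon\to0^+} \frac12 \sum_{(m,n)\neq(0,0)}
  \frac{1}{(m+n\tau)^2\,|m+n\tau|^{2\varepsilon}}
  = \frac{\pi^2}{6} E_2^*(\tau). \label{eq:hecke}
\end{equation}
Lastly, since the divisor sum satisfies $\sigma(2n)+2\sigma(n/2) = 3\sigma(n)$,
\begin{equation}
  E_2^*(\tau) + E_2^*(\tau+\tfrac12) + 4E_2^*(4\tau) = 6E_2^*(2\tau).
  \label{eq:T2}
\end{equation}
Put
\begin{equation*}
  e(t) = E_2^*(i\sqrt{t}), \qquad
  \tau_2 = \frac{1+i\sqrt2}{2}, \qquad \tau_3 = \frac{1+i\sqrt3}{4}.
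\end{equation*}
Then
\begin{equation}
\begin{gathered}
  e(1/t) = -t\,e(t), \qquad E_2^*(\tau_3) = (-2-2i\sqrt3)\,e(3), \\
  E_2^*(\tau_2) = 8e(2)-4e(8).
\end{gathered}\label{eq:rules}
\end{equation}
The first two relations come from $\tau\mapsto-1/\tau$, as
$-1/\tau_3 = -1+i\sqrt3$, and the third is \eqref{eq:T2} at $\tau = i/\sqrt2$.

With $\cE_d(\tau) = dE_2^*(d\tau)$, define
\begin{align*}
  Z_4 &= \tfrac13(\cE_4-\cE_1), &
  Z_6 &= \tfrac16(\cE_6+\cE_3-\cE_2-\cE_1), \\
  Y_4 &= \cE_4-2\cE_2+\cE_1, &
  Y_6 &= \tfrac14(\cE_6-\cE_3+\cE_2-\cE_1).
\end{align*}
The nonholomorphic terms cancel, so $Z_N$ and $Y_N$ are modular forms of weight
2 on $\Gamma_0(N)$, with constant term 1. They parametrize the series
\begin{equation*}
  \Phi_4(X) = \sum_{n\geq0}\binom{2n}{n}^3X^n, \qquad
  \Phi_6(X) = \sum_{n\geq0}\binom{2n}{n}C_{\bA}(n)X^n.
\end{equation*}
The first is ${}_3F_2(\frac12,\frac12,\frac12;1,1;64X)$. It converges for
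$|X|\leq\frac1{64}$, and we continue it to
$\mathbb{C}\setminus[\frac1{64},\infty)$. The following values are established
in Section~\ref{sec:param}.

\begin{proposition}\label{prop:values}
  The series $\Phi_6(\frac1{32})$ converges, and
  \begin{gather*}
    \Phi_4(\tfrac1{64}) = Z_4(\tfrac i2), \qquad
    \Phi_4(-\tfrac1{64}) = Z_4(\tau_2) = \tfrac1{\sqrt2}Y_4(\tau_2), \\
    \Re\Phi_4(\tfrac1{16}) = \Re Z_4(\tau_3), \qquad
    \Phi_6(\tfrac1{32}) = \tfrac{\sqrt8}{3}Y_6(\tfrac{i}{\sqrt6}).
  \end{gather*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:L}]
  We show that the two sides are as in Table~\ref{tbl:proof}.

\begin{table}[ht]
\begin{equation*}
\def\arraystretch{1.7}
\begin{array}{|l|l|l|l|}
\hline
* & \text{left-hand side} & \text{in terms of $e$}
  & \frac{6}{\pi^2}L(f_*,2) \\ \hline
\bA & \Phi_4(-\frac1{64}) & \frac83(e(8)-e(2)) & 2(e(8)-e(2)) \\ \hline
\bB & \frac12\Phi_4(\frac1{64}) & \frac43e(4) & e(4) \\ \hline
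\bC & \Re\Phi_4(\frac1{16}) & 2e(3) & e(3) \\ \hline
\bD & \Phi_4(\frac1{64}) & \frac83e(4) & e(4) \\ \hline
\bE & \frac1{2\pi}\Phi_4(-\frac1{64}) & \frac{\sqrt2}{\pi}e(2) & e(2) \\ \hline
\bF & \frac1{\sqrt8}\Phi_6(\frac1{32}) & e(6)-\frac12e(\frac32)
    & e(6)-\frac12e(\frac32) \\ \hline
\end{array}
\end{equation*}
\caption{\label{tbl:proof}The two sides of Theorem~\ref{thm:L}}
\end{table}

  \emph{The sequences.} In rows $\bA$, $\bC$, $\bD$ and $\bF$, the expression
  through $\Phi_N$ is immediate from
  $(-1)^k\binom{-1/2}{k} = \binom{k-1/2}{k} = 4^{-k}\binom{2k}{k}$.
  For row $\bE$, we have, term by term,
  \begin{equation*}
    C_{\bE}(x) = \binom{2x}{x}\,\pFq{3}{2}{-x,-x,\frac12}{\frac12-x,1}{-1}.
  \end{equation*}
  This ${}_3F_2$ converges uniformly near $x=-\frac12$, where $\binom{2x}{x}$
  has a simple pole with residue $\frac1{2\pi}$. For row $\bB$, expand
  $3^{x-3k} = (4-1)^{x-3k}$ by the binomial theorem and put $m=2k+j$ to get
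  \begin{equation}
  \begin{split}
    C_{\bB}(x) &= \sum_{k,j\geq0}\frac{(-x)_{3k+j}}{k!^3\,j!}\,4^{x-3k-j} \\
    &= \sum_{m\geq0}4^{x-m}\frac{(-x)_m}{m!}\,
       \pFq{3}{2}{-\frac m2,\frac{1-m}2,m-x}{1,1}{1}.
  \end{split}\label{eq:B}
  \end{equation}
  At $x=-\frac12$, the double sum has positive terms, which justifies the
  rearrangement. The Pfaff--Saalsch\"utz theorem \cite[Theorem~2.2.6]{aar}
  gives
  \begin{equation*}
    \pFq{3}{2}{-n,\,n+1-\beta,\,\beta}{1,1}{1} = \frac{(\beta-n)_n^2}{n!^2}.
  \end{equation*}
  With $n=\lfloor m/2\rfloor$ and $\beta=m+\frac12$, this shows that the
  ${}_3F_2$ in \eqref{eq:B} equals $4^{-m}\binom{2m}{m}^2$. Hence
  $C_{\bB}(-\frac12) = \frac12\Phi_4(\frac1{64})$, which is an instance of
  Bailey's cubic transformation \cite{bailey}.

  The next column follows from Proposition~\ref{prop:values}, because
  \eqref{eq:rules} gives
  \begin{gather*}
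    Z_4(\tfrac i2) = \tfrac83e(4), \qquad
    Z_4(\tau_2) = \tfrac83(e(8)-e(2)), \qquad Y_4(\tau_2) = 4e(2), \\
    Z_4(\tau_3) = (2+\tfrac{2i}{\sqrt3})\,e(3), \qquad
    Y_6(\tfrac i{\sqrt6}) = 3e(6)-\tfrac32e(\tfrac32).
  \end{gather*}

  \emph{The $L$-values.} For positive integers $\mu$ and $\nu$, the theta series
  \begin{equation*}
    \Theta_{\mu,\nu} = \frac12\sum_{m,n\in\mathbb{Z}}
    (\mu m^2-\nu n^2)\,q^{\mu m^2+\nu n^2}
  \end{equation*}
  is a cusp form of weight 3, level $4\operatorname{lcm}(\mu,\nu)$ and
  character $(\frac{-4\mu\nu}{\cdot})$ \cite[Section~4.9]{miyake}. At
  $\tau=i\sqrt{\nu/\mu}$, the expression under the limit in \eqref{eq:hecke}
  has real part $\mu^{1+\varepsilon}L(\Theta_{\mu,\nu},2+\varepsilon)$. Thus
  \begin{equation}
    \frac6{\pi^2}L(\Theta_{\mu,\nu},2) = \frac1\mu\,e(\nu/\mu).
    \label{eq:Ltheta}
  \end{equation}
  The four eta quotients have the expansions
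  \begin{align*}
    f_{\bE} &= \Theta_{1,2} = q-2q^2-2q^3+O(q^4), \\
    f_{\bC} &= \Theta_{1,3} = q-3q^3+O(q^7), \\
    f_{\bB} = f_{\bD} &= \Theta_{1,4} = q-6q^5+O(q^7), \\
    f_{\bA} &= 2\Theta_{1,8}-\Theta_{1,2}-2\Theta_{4,8}+\Theta_{4,2} \\
            &= q+2q^3-5q^9-14q^{11}+O(q^{13}).
  \end{align*}
  Indeed, in each case both sides are forms of weight 3 on $\Gamma_0(N_*)$ with
  the same character \cite[Theorem~1.64]{ono}, and the displayed terms reach
  the Sturm bound $\frac14[\mathrm{SL}_2(\mathbb{Z}):\Gamma_0(N_*)]$, which is
  $3$, $6$, $6$ and $12$, respectively. The newforms of weight 3 and level 24
  coming from $\mathbb{Q}(\sqrt{-6})$ belong to the two Hecke characters with
  $\psi((\xi))=\xi^2$ \cite[Section~4.8]{miyake}. The two ideal classes have
  norm forms $m^2+6n^2$ and $2m^2+3n^2$, so these newforms are
  $\Theta_{1,6}\pm\Theta_{2,3} = q\pm2q^2\mp3q^3+\cdots$. Therefore
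  \begin{equation*}
    f_{\bF} = \Theta_{1,6}-\Theta_{2,3}.
  \end{equation*}
  The last column is now \eqref{eq:Ltheta}, together with $e(\frac12)=-2e(2)$
  in row $\bA$.

  Comparing the last two columns proves the theorem for $*\neq\bE$. Finally,
  the transformation law of $\eta$ gives
  $f_{\bE}(\frac{i}{8t}) = (\sqrt8\,t)^3f_{\bE}(it)$, so that
  \begin{equation*}
    L(f_{\bE},1) = 2\pi\int_0^\infty f_{\bE}(it)\,\md t
    = 2\pi\sqrt8\int_0^\infty f_{\bE}(it)\,t\,\md t
    = \frac{\sqrt2}{\pi}L(f_{\bE},2).
  \end{equation*}
  With row $\bE$, this gives the residue.
\end{proof}

\begin{remark}
  Osburn and Straub also show that, for $*\neq\bF$ and odd primes $p$, the
  number $C_*(\frac{p-1}2)$ is congruent modulo $p$ to the $p$th coefficient of
  $f_*$ \cite[Theorem~2.1]{os}; for $\bF$, see \cite{kazalicki}. Cases $\bA$,
  $\bC$ and $\bD$ come from \cite{sb}, and $\bE$ reduces termwise to $\bA$.
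  Their reduction of $\bB$ to $\bD$ uses the $p$-adic gamma function, and
  \eqref{eq:B} replaces this step. At $x=\frac{p-1}2$, the sums in \eqref{eq:B}
  are finite, $4^x\equiv1$, and the remaining factors are $p$-integral
  polynomials in $x\equiv-\frac12$. Hence
  \begin{equation*}
    C_{\bB}(\tfrac{p-1}2) \equiv \sum_{m=0}^{(p-1)/2}64^{-m}\binom{2m}{m}^3
    \equiv C_{\bD}(\tfrac{p-1}2) \pmod p.
  \end{equation*}
\end{remark}

\subsection{Proof of Proposition \ref{prop:values}}\label{sec:param}

Let
\begin{equation*}
  h_4 = (\eta_1\eta_4/\eta_2)^8, \qquad h_6 = (\eta_1\eta_2\eta_3\eta_6)^2.
\end{equation*}
We treat $N=4$ and $N=6$ together and drop the index $N$ where possible. Put
$T = Z^2/h$ and $X=1/T$. We show that, for $\Im\tau$ large,
\begin{equation}
  Z = \Phi(X), \qquad Y_4 = \sqrt{1-64X}\,Z_4, \qquad Y_6 = \sqrt{1+4X}\,Z_6,
  \label{eq:param}
\end{equation}
and then move $\tau$ vertically down to the four points required. The identity
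$Z=\Phi(X)$ is known. For $N=4$ it combines formulas of Jacobi and Clausen, and
for $N=6$ it is in Chan, Tanigawa, Yang and Zudilin \cite{ctyz}, with the
relation $XZ^2=h$ recorded in \cite[Section~9.15]{beukers}. Our passage from
two polynomial identities to a recurrence follows the scheme described by
Cooper \cite{cooper} (see also \cite{cc}).

\begin{proof}[Proof of Proposition \ref{prop:values}]
  \emph{The function $T$.} Let $\Gamma$ be the extension of $\Gamma_0(N)$ by
  its Atkin--Lehner involutions. It is generated by $\Gamma_0(N)$, by
  $W_N = \frac1{\sqrt N}\left(\begin{smallmatrix}0&-1\\N&0\end{smallmatrix}\right)$
  and, if $N=6$, by
  $W_2 = \frac1{\sqrt2}\left(\begin{smallmatrix}2&-1\\6&-2\end{smallmatrix}\right)$.
  These involutions permute the $\cE_d$: the first by $d\leftrightarrow N/d$,
  the second by $1\leftrightarrow2$ and $3\leftrightarrow6$. So they preserve
  $Z$ and $Y$ up to sign, and $Z|W_N=-Z$. They permute the $\eta_d$ in the same
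  way up to constants, and so they multiply $h$, which has weight 4 on
  $\Gamma_0(N)$, by constants. These constants are $1$, since each involution
  has a fixed point, where its automorphy factor is $(\pm i)^4=1$ and $h\neq0$.

  The form $h$ has no zeros in the upper half-plane, and it has simple zeros at
  the cusps of $\Gamma_0(N)$ which are $\Gamma$-equivalent to $\infty$. For
  $N=6$, these are all four cusps. For $N=4$, they are two of the three, and
  $h$ has order $0$ at the third by the valence formula. Therefore $T$ has a
  single, simple pole on the compact modular curve of $\Gamma$, and it maps
  this curve bijectively to the sphere. Moreover, if $g$ is a holomorphic form
  of weight $4j$ on $\Gamma$, then $g/h^j$ is a polynomial in $T$, which can be
  read off from the $q$-expansion up to the constant term.

  \emph{The parametrization.} Write $'$ for $q\,\md/\md q$, and set
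  \begin{equation*}
    U = \frac{T'}{Z} = \frac{2hZ'-Zh'}{h^2}, \qquad
    V = \frac{2ZZ''-3Z'^2}{h^2}.
  \end{equation*}
  The numerators over $h^2$ are Rankin--Cohen brackets, hence modular of weight
  8 \cite[Section~5.2]{zagier123}. So $Y^2/h$, $U^2$ and $V$ are polynomials in
  $T$. The expansions begin as follows.
  \begin{equation*}
  \def\arraystretch{1.25}
  \begin{array}{|l|l|l|}
    \hline
     & N=4 & N=6 \\ \hline
    Z & 1+8q+24q^2 & 1+4q+20q^2 \\
    Y & 1-24q & 1+6q \\
    h & q-8q^2+28q^3 & q-2q^2-3q^3 \\
    T & q^{-1}+24+276q & q^{-1}+10+79q \\ \hline
    Y^2/h & q^{-1}-40 & q^{-1}+14 \\
    U^2 & q^{-2}-16q^{-1}-408 & q^{-2}-8q^{-1}-150 \\
    V & 16q^{-1}+384 & 8q^{-1}+176 \\ \hline
  \end{array}
  \end{equation*}
  Thus $Y^2/h$ is $T-64$ or $T+4$, which gives the last two identities in
  \eqref{eq:param}, and
  \begin{equation}
    U^2 = T^2-4aT+16c, \qquad V = 4bT-12c, \label{eq:UV}
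  \end{equation}
  where $(a,b,c)=(16,4,0)$ if $N=4$ and $(a,b,c)=(7,2,-8)$ if $N=6$.

  Near $q=0$, write $Z=\sum v_nX^n$, and put $\vartheta = X\,\md/\md X$ and
  $\partial = Z^{-1}q\,\md/\md q$. Then $\partial=-XU\vartheta$. Let
  \begin{equation*}
    P = X^2U^2 = 1-4aX+16cX^2, \qquad Q = X^2V = 4bX-12cX^2.
  \end{equation*}
  As $h=XZ^2$, the definition of $V$ says that
  $2Z\partial^2Z-(\partial Z)^2 = QZ^2$. Applying $\partial$ yields
  $\partial^3Z = Q\,\partial Z+\frac12(\partial Q)Z$, that is,
  \begin{equation*}
    \vartheta\bigl(P\,\vartheta^2Z+\tfrac12(\vartheta P)\,\vartheta Z\bigr)
    = Q\,\vartheta Z+\tfrac12(\vartheta Q)Z.
  \end{equation*}
  The coefficient of $X^{n+1}$ gives
  \begin{equation*}
    (n+1)^3v_{n+1} = 2(2n+1)(an^2+an+b)v_n-4cn(4n^2-1)v_{n-1}.
  \end{equation*}
  This is \eqref{eq:rec} for $u_n=v_n/\binom{2n}{n}$, and so $Z=\Phi(X)$.

  \emph{The points $i/2$ and $i/\sqrt6$.} An element of $\Gamma$ which is not
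  an integer translation has lower left entry at least $\sqrt N$ in absolute
  value, so it moves the half-plane $\Im\tau>1/\sqrt N$ off itself. On this
  half-plane, $T$ is therefore locally injective, and $T'=UZ$ does not vanish.
  On the other hand, $U(-1/(N\tau))=-U(\tau)$, so $U(i/\sqrt N)=0$. Now let
  $\tau$ descend the imaginary axis. The real function $T$ starts from
  $+\infty$, and by \eqref{eq:UV} it first meets a root of $T(T-64)$,
  respectively $(T-32)(T+4)$, exactly at $\tau=i/\sqrt N$. Hence $X$ increases
  from $0$ to $\frac1{64}$, respectively $\frac1{32}$. Before the endpoint is
  reached, $X$ stays inside the disc of convergence of $\Phi$ (note that
  $C_{\bA}(n)\leq8^n$), so \eqref{eq:param} persists. It holds at the endpoint
  by monotone convergence. This gives $\Phi_4(\frac1{64})$ and
  $\Phi_6(\frac1{32})$.

  \emph{The points $\tau_2$ and $\tau_3$.} Let $N=4$ and $\Delta=\eta^{24}$.
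  Jacobi's four-square theorem states that
  $Z_4=(\sum_{n\in\mathbb{Z}}q^{n^2})^4=\eta_2^{20}/(\eta_1\eta_4)^8$
  \cite[Section~3.1]{zagier123}. Hence
  \begin{equation}
    T = \frac{\Delta(2\tau)^2}{\Delta(\tau)\Delta(4\tau)}
      = \frac1q\prod_{n\geq1}(1+q^{2n-1})^{24}
      = -\frac{\Delta(\tau-\frac12)}{\Delta(2\tau)}. \label{eq:T4}
  \end{equation}
  On the line $\Re\tau=\frac12$, the product shows that $X<0$, so
  \eqref{eq:param} persists there. Since
  $T(\tau_2) = -\Delta(i/\sqrt2)/\Delta(i\sqrt2) = -64$, we obtain both
  formulas for $\Phi_4(-\frac1{64})$.

  Next, $T(-\bar\tau)=\overline{T(\tau)}$, and $T$ is injective on the region
  $|\Re\tau|<\frac12$, $|\tau|>\frac12$, the interior of the standard
  fundamental domain of $\Gamma$. So $X$ is not real on the open vertical ray
  above $\tau_3$. Consequently, $Z_4=\Phi_4(X)$ holds along this ray with the
  principal branch of $\Phi_4$. At the endpoint, $T$ is real because
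  $W_4\tau_3=-\bar\tau_3$. The points $\tau_3$ and $\tau_3-\frac12$ are
  $-1/(\mp1+i\sqrt3)$, so $\Delta$ takes the value $2^{12}\Delta(i\sqrt3)$ at
  both. Multiplying the first expression in \eqref{eq:T4} by the square of the
  last, we find
  \begin{equation*}
    T(\tau_3)^3
    = \frac{\Delta(\tau_3-\frac12)^2}{\Delta(\tau_3)\Delta(4\tau_3)} = 2^{12}.
  \end{equation*}
  Thus $X(\tau_3)=\frac1{16}$, and $Z_4(\tau_3)$ is one of the two boundary
  values of $\Phi_4$ at $\frac1{16}$.
\end{proof}

\section{Cellular integrals}\label{sec:cellular}

For $\ell\geq1$, the powers $C_{\bD}(n)^\ell$ are the leading coefficients of a
family of Brown's cellular integrals \cite{mos}. They correspond to the forms
\begin{equation*}
  f_{2\ell+1} = \frac14\sum_{m,n\in\mathbb{Z}}
  (-1)^{m\ell}(n-im)^{2\ell}q^{n^2+m^2}.
\end{equation*}
Let $r_2=\frac15$, $r_3=0$ and $s_1=\frac14$, $s_2=\frac{11}{80}$,
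$s_3=\frac1{32}$, and extend both sequences by
\begin{equation}
  (2\ell+1)(\ell-3)y_\ell = 3\sum_{j=2}^{\ell-2}y_jy_{\ell-j},
  \qquad \ell\geq4. \label{eq:wp:rec}
\end{equation}

\begin{theorem}[{\cite[Theorem~3.2]{os}}]\label{thm:cellular}
  For all $\ell\geq1$,
  \begin{equation*}
    C_{\bD}(-\tfrac12)^\ell
    = \frac{2^{\ell+1}(2\ell-1)}{\pi^{2\ell}}\,L(f_{2\ell+1},2\ell)\cdot
    \begin{cases}
      2/r_\ell, & \text{if $\ell$ is even},\\
      1/s_\ell, & \text{if $\ell$ is odd}.
    \end{cases}
  \end{equation*}
\end{theorem}

The argument is that of \cite{os}, except that the initial values are obtained
without evaluating the lemniscate constant.

\begin{proof}[Proof of Theorem \ref{thm:cellular}]
  In $f_3$, the terms with $m\equiv n\pmod 2$ cancel, and we get
  $f_3=\Theta_{1,4}$. So $\ell=1$ is case $\bD$ of Theorem~\ref{thm:L}.

  Write the Weierstrass function of $\mathbb{Z}+\tau\mathbb{Z}$ as
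  $u^{-2}+\sum_{\ell\geq2}H_\ell(\tau)u^{2\ell-2}$. Classically,
  $H_\ell(\tau)=(2\ell-1)\sum_{(m,n)\neq(0,0)}(n+m\tau)^{-2\ell}$ satisfies
  \eqref{eq:wp:rec}, and the value of the function at $u=\frac12$ is
  $\frac{2\pi^2}3(\cE_2-\cE_1)(\tau)$. Let $\wp$ be this function for $\tau=i$.
  As $e(1)=0$, Table~\ref{tbl:proof} shows that
  \begin{equation*}
    \Omega := \wp(\tfrac12) = \tfrac{4\pi^2}3e(4)
    = \tfrac{\pi^2}2C_{\bD}(-\tfrac12).
  \end{equation*}
  From $\wp(iu)=-\wp(u)$ we get $(\md\wp/\md u)^2=4\wp(\wp^2-\Omega^2)$, hence
  $\wp(u)=u^{-2}+\frac15\Omega^2u^2+O(u^6)$. The Weierstrass function of
  $\frac12(\mathbb{Z}+2i\mathbb{Z})$ is
  \begin{equation*}
    \wp(u)+\wp(u+\tfrac12)-\Omega = \wp(u)+\frac{2\Omega^2}{\wp(u)-\Omega}
    = u^{-2}+\tfrac{11}5\Omega^2u^2+2\Omega^3u^4+\cdots,
  \end{equation*}
  and its coefficients are $4^\ell H_\ell(2i)$. By \eqref{eq:wp:rec}, it
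  follows that $H_\ell(i)=r_\ell\Omega^\ell$ and
  $H_\ell(2i)=s_\ell\Omega^\ell$ for $\ell\geq2$. Finally, term by term,
  $4(2\ell-1)L(f_{2\ell+1},2\ell)$ equals $H_\ell(i)$ for even $\ell$, and
  $2H_\ell(2i)-H_\ell(i)=2H_\ell(2i)$ for odd $\ell\geq3$.
\end{proof}

\section{Outlook}\label{sec:outlook}

Two questions remain. First, the binomial sums enter our proof only through the
reduction to $\Phi_4$ and $\Phi_6$. Can one see directly from \eqref{eq:rec}
that $x=-\frac12$ leads to a CM point, and predict this point from $(a,b,c)$?
Second, \eqref{eq:Ltheta} applies because each $f_*$ has complex
multiplication. The form $\eta_2^4\eta_4^4$ in Zagier's identity does not. Is
there an argument that covers weights 3 and 4 at once?

\end{document}
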